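# Solving Unimodular Product-Mix Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a product-mix auction for every unimodular demand type. These are exactly the demand types for which competitive equilibrium with indivisible goods is guaranteed, and they include complementarities that no change of basis turns into substitutes. We show that every valuation of such a type on $n$ goods is, in a unique way, a signed sum of exclusive-or bids of the same type, each on at most $n+1$ bundles.

We then compute equilibrium prices and allocations in strongly polynomial time, with bid quantities written in binary. Prices come from an elementary adjustment process that uses no submodular minimisation and shrinks excess demand at a geometric rate depending only on $n$. Allocation takes one more run of this process and one linear system. We also show that the coNP-hard test of whether bids are valid can be skipped.

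**Keywords:** bidding language, product-mix auction, competitive equilibrium, unimodular demand type, complements, strongly polynomial algorithm

## 1 Introduction

This paper shows how to run a product-mix auction on any demand type for which equilibrium is guaranteed. It supplies the two things such an auction needs: a language that expresses every valuation of the type, and an efficient algorithm that turns bids into prices and allocations.

The product-mix auction (Klemperer, 2010) sells multiple units of $n$ goods at uniform prices. A bid names a value for each good and asks for the good that leaves the largest surplus. Baldwin and Klemperer (2021) proved that lists of such bids, with positive and negative weights, express all strong-substitutes valuations. Baldwin, Goldberg, Klemperer and Lock (2019), henceforth BGKL, showed how to compute an equilibrium from these lists. They closed by asking how far this extends to broader classes of valuations.

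The question has a natural limit. A *demand type* is a set of directions in which demand may change as prices move. Equilibrium exists for all concave valuations of a type, and all feasible supplies, if and only if the type is *unimodular* (Danilov, Koshevoy and Murota, 2001; Baldwin and Klemperer, 2019). Strong substitutes form one such type. The others need not have the structure that BGKL use: equilibrium prices need not form a lattice, and a change in demand need not exchange one good for another.

**Example 1** (Baldwin and Klemperer, 2019). Goods $1,2,3$ are three kinds of worker and good $4$ is a manager. Demand changes along the nine vectors
$$e^i,\qquad e^i+e^4,\qquad e^i+e^j+e^4\qquad (i,j\in\{1,2,3\},\ i\ne j).$$
This type is unimodular, and its goods are complements. It is not a change of basis of strong substitutes. Our results show that two kinds of bid, with signed weights, express all its valuations. One chooses between nothing and one of the nine bundles. The other chooses between nothing, worker $i$ with a manager, and workers $i$ and $j$ with a manager.

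**Our contributions.** We answer the question of BGKL up to this limit.

Theorem 2 gives a complete bidding language, with unique representations, for every unimodular type. Each bid is a unit-demand bid after a change of basis, so complementarities need no new kind of building block. The proof is short and includes the strong-substitutes case.

Theorem 3 finds prices and allocations in strongly polynomial time. The algorithms of BGKL work with unit bids, so their bounds are only pseudo-polynomial in the quantities demanded. We know of no earlier strongly polynomial algorithm for signed bids, even for strong substitutes. Theorem 4 shows that the same method runs in polynomial time from demand queries alone.

BGKL proved that deciding whether a list of bids represents a valuation is coNP-complete. Theorem 5 shows that the auctioneer need not decide this. She can run the auction regardless, and any invalid bids that obstruct it will be exposed.

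**Related work.** Lin and Tran (2017) derive the strong-substitutes language from a general theory of tropical factorisation. For valuations that are constant on their domains, Theorem 2 says that certain polytopes are signed Minkowski sums of simplices. This is known for generalised permutahedra (see Ardila, Benedetti and Doker, 2010) and for deformations of graphical zonotopes (Padrol, Pilaud and Poullot, 2025). Both cases lie within strong substitutes.

Most recent algorithms also stay within substitutes; see Baldwin et al. (2022) and Murota and Shioura (2026). For general unimodular types, Tran and Yu (2019) give a linear program with a variable for each bundle. Fujishige and Yang (2025) give a dynamic auction, for which we know no polynomial bound. Cutting-plane methods find prices in weakly polynomial time (Paes Leme and Wong, 2020). What is new in our price-finding method is that it is elementary and that its rate does not depend on the valuations.

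We borrow several ideas. Mixtures of tie-breaking rules are used in submodular minimisation by Cunningham (1985) and by Iwata, Fleischer and Fujishige (2001). Iwata and Orlin (2009) combine them with a quadratic potential and a gap in the sorted coordinates. Karzanov and McCormick (1997) treat separable convex optimisation in unimodular spaces, which corresponds to bids on two bundles. Shifting each bidder's bids generically appears in proofs of the equilibrium theorem above, and BGKL discuss it as a route to allocation. Dependence on the quantities is removed by the preprocessing of Frank and Tardos (1987).

## 2 Preliminaries

A *bundle* is a vector in $\mathbb Z^n$, and a *valuation* is a real function $u$ on a finite non-empty set of bundles. Its *indirect utility* at prices $p\in\mathbb R^n$ is $f_u(p)=\max_x\,(u(x)-p\cdot x)$, and $D_u(p)$ is the set of maximisers. We call $u$ *concave* if every $D_u(p)$ contains all integer points of its convex hull.

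### 2.1 Unimodular demand types

Fix a set $\mathcal D$ of $m$ pairwise non-parallel, non-zero integer vectors that spans $\mathbb R^n$. It is *unimodular* if any $n$ linearly independent members have determinant $\pm1$. We assume this throughout; a unimodular type that does not span can be enlarged to one that does. Then $m\le n(n+1)/2$ (Heller, 1957). Extending independent sets to bases within $\mathcal D$ and applying Cramer's rule gives two facts.

- **(U1)** If a vector of $\pm\mathcal D$ is a linear combination of independent vectors of $\pm\mathcal D$, the coefficients lie in $\{0,\pm1\}$.
- **(U2)** An independent subset of $\pm\mathcal D$ generates all integer points of its span. So two such subsets with the same span are related by a matrix of determinant $\pm1$.

After a change of basis we may assume that $\mathcal D$ contains the unit vectors $e^1,\dots,e^n$. All its entries then lie in $\{0,\pm1\}$. The strong-substitutes type consists of the vectors $e^i-e^j$ for $0\le j<i\le n$, where $e^0=0$.

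For $E\subseteq\mathcal D$, an *$E$-arrangement* is a finite set of hyperplanes $\{p: d\cdot p=c\}$ with $d\in E$. Its *cells* are the components of the complement of their union. A function $f$ is *$E$-piecewise affine* if it is continuous and is affine, with integer gradient, on each cell of some $E$-arrangement. The bundle *demanded* on a cell is $-\nabla f$. A valuation $u$ is *of type $\mathcal D$* if $f_u$ is $\mathcal D$-piecewise affine.

Suppose a point lies on exactly one hyperplane $\{d\cdot p=c\}$ of the arrangement. As $d\cdot p$ increases through $c$ at this point, demand falls by $\omega d$ for some integer $\omega$, the *weight* of $f$ there. Restricting to generic lines shows that $f$ is convex if and only if all its weights are non-negative.

For convex $f$, write $P(p)=-\partial f(p)$. This is the convex hull of the bundles demanded on the cells whose closures contain $p$. The directional derivative of $f$ is
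$$f'(p;y)=-\min_{x\in P(p)}y\cdot x. \tag{1}$$
If $f=f_u$, then $P(p)$ is the convex hull of $D_u(p)$.

### 2.2 Representing valuations with weighted bids

A *bid* $b=(X,v,w)$ consists of a set $X$ of bundles whose pairwise differences lie in $\pm\mathcal D$, values $v:X\to\mathbb R$, and an integer weight $w$. It asks for $w$ copies of a bundle of $X$ with the largest surplus. For a list $\mathcal B$ of bids, put
$$f_b(p)=\max_{x\in X}\,(v(x)-p\cdot x),\qquad f_{\mathcal B}=\sum_{b\in\mathcal B}w(b)f_b .$$
The function $f_{\mathcal B}$ is $\mathcal D$-piecewise affine, with one hyperplane for each pair of bundles in a bid. As in BGKL, the list is *valid* if $f_{\mathcal B}$ is convex.

**Proposition 1.** *A valid list has $f_{\mathcal B}=f_u$ for a concave valuation $u$ of type $\mathcal D$.*

*Proof.* Let $x$ be an integer point in the convex hull of the bundles demanded on the cells. The piecewise affine function $f_{\mathcal B}(p)+p\cdot x$ is bounded below, and we let $u(x)$ be its minimum. Then $u(x)-p\cdot x\le f_{\mathcal B}(p)$, with equality exactly when $x\in P(p)$. Since $P(p)$ has integer vertices, $f_u=f_{\mathcal B}$ and $D_u(p)=P(p)\cap\mathbb Z^n$. ∎

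Our first main result is the converse. It is proved in Appendix A.

**Theorem 2.** *For every unimodular $\mathcal D$ there is a finite family $\mathcal X$ of affinely independent sets of bundles, each containing $0$ and having pairwise differences in $\pm\mathcal D$, with the following property. For every valuation $u$ of type $\mathcal D$, the function $f_u$ is the sum of an affine function and $f_{\mathcal B}$, where $\mathcal B$ is a list of bids with $X\in\mathcal X$ and $v(0)=0$. The list is unique once bids with the same $X$ and $v$ are merged and bids of weight zero are deleted.*

The affine term is a bid on a single bundle. For strong substitutes, $\mathcal X$ can be taken to consist of translates of the sets $\{e^i:i\in I\}$ with $I\subseteq\{0,\dots,n\}$ and $|I|\ge2$. These give the usual product-mix bids, with the convention that a bid may omit some options.

### 2.3 The computational challenges

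There are $J$ bidders with concave valuations of type $\mathcal D$, and a supply $t\in\mathbb Z^n$. Bidder $j$ has indirect utility $f^j$ and demand polytope $P^j(p)$. From now on $f=\sum_j f^j$, so $P(p)=\sum_jP^j(p)$.

A price $p$ is *market-clearing* if $t\in P(p)$. Equivalently, it minimises the *Lyapunov function* $g(p)=f(p)+t\cdot p$. An *equilibrium* is a price $p$ together with bundles $t^j\in P^j(p)\cap\mathbb Z^n$ that sum to $t$. Let $Q\ge1$ bound the entries of $x^1+\dots+x^J-t$ in absolute value, over all bundles $x^j$ that the bidders demand at any prices.

**Theorem 3.** *Given $\mathcal D$, a valid list for each bidder, and $t$, a strongly polynomial algorithm finds an equilibrium or establishes that none exists. Given $c\in\mathbb Z^n$, it can return a market-clearing price that minimises $c\cdot p$, if there is one.*

For strong substitutes, $c=(1,\dots,1)$ gives the lowest prices, which are those sought by BGKL.

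**Theorem 4.** *Suppose the valuations take integer values in $[0,M]$ and are accessed only by demand queries. Then an equilibrium can be found, or shown not to exist, in time polynomial in $n$, $J$, $\log M$ and $\log Q$. The method uses $O(n^4\log(2nQ))$ line searches.*

**Theorem 5.** *Given arbitrary lists of bids, valid or not, a polynomial-time algorithm returns one of the following.*

1. *A price $p$ and bundles $t^j$ summing to $t$, where $t^j$ lies in the convex hull of the bundles that list $j$ demands on the cells whose closures contain $p$.*
2. *A bidder and a point at which her list has negative weight, which proves the list invalid.*
3. *A ray on which $g$ is unbounded below, which proves that no equilibrium exists if the lists are valid.*

Sections 3 and 4 prove Theorems 3 and 4. Appendix B proves Theorem 5.

## 3 Finding market-clearing prices

Our process keeps a price and a lottery over ways of breaking ties at that price. In each round it moves the price along one direction and updates the lottery. Demand may jump by a large amount during the move, but we control the *directions* in which it jumps, and this is enough to make progress.

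### 3.1 Directions and tie-breaking rules

Call a non-zero $y\in\mathbb Z^n$ *elementary* if $y\cdot d\in\{0,\pm1\}$ for all $d\in\mathcal D$. Say that $y$ *conforms* to $y^*$ if, for each $d\in\mathcal D$, the number $y\cdot d$ is zero or has the same sign as $y^*\cdot d$. The next lemma is the standard conformal decomposition (Rockafellar, 1969).

**Lemma 6.** *Every $y^*\in\mathbb R^n$ is a sum of at most $n$ terms $\alpha_ky_k$, with $\alpha_k>0$ and $y_k$ elementary and conforming to $y^*$. Each $\alpha_k$ is an integer combination of the numbers $y^*\cdot d$. The terms can be found in polynomial time.*

*Proof.* Let $y^*\neq 0$. The vectors conforming to $y^*$ form a pointed cone. An extreme ray, which Gaussian elimination finds, is orthogonal to $n-1$ independent vectors of $\mathcal D$. Complete these to a basis with some $d_0\in\mathcal D$, and take $y$ on the ray with $y\cdot d_0=\pm1$. By (U1) and (U2), $y$ is elementary.

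Let $\alpha$ be the least value of $|y^*\cdot d|$ over the $d$ with $y\cdot d\ne0$. Then $y^*-\alpha y$ conforms to $y^*$, and the vectors of $\mathcal D$ orthogonal to it span a larger space than those orthogonal to $y^*$. Repeating this at most $n$ times gives the decomposition. ∎

**Lemma 7.** *If $t\notin P(p)$, some elementary $y$ satisfies $y\cdot x\ge y\cdot t+1$ for all $x\in P(p)$.*

*Proof.* Choose $y^*$ with $y^*\cdot t<y^*\cdot x$ for all $x\in P(p)$. Take a cell whose closure contains $p+\varepsilon y^*$ for all small $\varepsilon\ge0$, and let $\hat x$ be its bundle. This closure also contains $p+\varepsilon y_k$ for small $\varepsilon$, for each term in Lemma 6. By (1), $\hat x$ minimises each $y_k\cdot x$ over $P(p)$. Since $y^*\cdot t<y^*\cdot\hat x$, some $k$ has $y_k\cdot t<y_k\cdot\hat x$. Both sides are integers. ∎

A *rule* is a vector $r$ with $0<|r\cdot d|<1$ for all $d\in\mathcal D$. One example is $r^0=(2^{-1},\dots,2^{-n})$. Write $x(p,r)$ for the aggregate bundle demanded at $p+\varepsilon r$ for small $\varepsilon>0$.

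For elementary $y$, put $y\circ r=(y+r)/2$. This is again a rule. The sign of $(y\circ r)\cdot d$ is that of $y\cdot d$ if this is non-zero, and that of $r\cdot d$ otherwise. Consequently, for any rule $r$,
$$y\cdot x(p,y\circ r)=-f'(p;y),\qquad y\cdot x(p,(-y)\circ r)=f'(p;-y). \tag{2}$$

**Lemma 8.** *Let $y$ be elementary and let $r$ be a rule. Suppose that $s>0$ and $r'\in\{y\circ r,(-y)\circ r\}$, or that $s=0$ and $r'\in\{y\circ r,r\}$. Then*
$$x(p,r)-x(p+sy,r')=\sum_{d:\;y\cdot d\ne0}\mu_d\,(y\cdot d)\,d\qquad\text{with all }\mu_d\ge0 .$$

*Proof.* Let $q=p+\varepsilon r$ and $q'=p+sy+\varepsilon r'$ for small $\varepsilon$. Consider a hyperplane with normal $d$.

If $y\cdot d=0$, then $d\cdot q$ and $d\cdot q'$ are both close to $d\cdot p$ and lie on the same side of it. So the hyperplane does not separate $q$ from $q'$.

If $y\cdot d\neq0$ and the hyperplane separates them, then $d\cdot(q'-q)$ has the sign of $y\cdot d$. This is clear for $s>0$. For $s=0$, separation means that $r\cdot d$ and $r'\cdot d$ have opposite signs, and then $r'\cdot d$ has the sign of $y\cdot d$.

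Perturb the segment from $q$ to $q'$ so that it crosses the separating hyperplanes one at a time. Each crossing lowers demand by $\omega\,(y\cdot d)\,d$, where $\omega\ge0$ is the weight at the crossing. ∎

### 3.2 The algorithm

**Algorithm 1** (Adjust). Start with $p=0$ and the lottery that puts probability $1$ on $r^0$. Repeat the following round, where the current lottery puts probability $\lambda_i$ on rule $r_i$.

1. Compute the expected demand $x=\sum_i\lambda_i\,x(p,r_i)$, and
$$y^*=\Big(\sum_{d\in\mathcal D}dd^{\mathsf T}\Big)^{-1}(x-t),\qquad \Phi=\sum_{d\in\mathcal D}(y^*\cdot d)^2 .$$
If $\Phi<1/m$, return $p$.
2. Decompose $y^*$ by Lemma 6, and let $\alpha y$ be a term with the largest coefficient.
3. Put $h(s)=-f'(p+sy;y)$. Find the least $s\ge0$ with $h(s)\le y\cdot x-\alpha$. If there is none, report that no price clears the market.
4. Replace $p$ by $p+sy$. Let $r_i^+=y\circ r_i$. Let $r_i^-=(-y)\circ r_i$ if $s>0$, and $r_i^-=r_i$ otherwise.
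5. Give probability $\lambda_i$ to each $r_i^-$. For one $i$ at a time, move this probability to $r_i^+$. Stop, moving only part of it for the last $i$, when the expected demand $x'$ satisfies $y\cdot x'=y\cdot x-\alpha$.

The function $h$ is a right-continuous step function, so the least $s$ in Step 3 is well defined. Step 5 can always be completed. By (2), the value of $y\cdot x'$ after all the moves would be $h(s)\le y\cdot x-\alpha$. Before the moves it is $y\cdot x$ if $s=0$, and the left limit of $h$ at $s$ otherwise. In both cases it exceeds $y\cdot x-\alpha$.

For strong substitutes the process is easy to describe. Give a notional good $0$ the excess demand that makes the total zero. Sort the goods by expected excess demand and find the widest gap. Then raise the prices of the goods above the gap relative to the rest, until their demand has fallen by $1/(n+1)$ times the gap.

**Theorem 9.** *Each round of Adjust multiplies $\Phi$ by at most $1-1/(mn^2)$. After $O(mn^2\log(2nQ))$ rounds, Adjust returns a market-clearing price or correctly reports that there is none.*

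*Proof.* Put $\varphi_d=y^*\cdot d$. Then $x-t=\sum_d\varphi_dd$. By least squares,
$$\Phi=\min\Big\{\sum_d\psi_d^2\ :\ \sum_d\psi_dd=x-t\Big\}. \tag{3}$$
The decomposition in Step 2 is conformal, and $\alpha$ is the largest of at most $n$ coefficients. Hence
$$|\varphi_d|\le n\alpha\ \text{ for all }d,\qquad (y\cdot d)\,\varphi_d\ge\alpha\ \text{ whenever }y\cdot d\neq0. \tag{4}$$

Averaging Lemma 8 over the lottery gives $x-x'=\sum_d\mu_d(y\cdot d)d$, where $\mu_d\ge0$ and $\mu_d=0$ if $y\cdot d=0$. Taking the inner product with $y$ shows that $\sum_d\mu_d=\alpha$. So $x'-t$ has the representation $\psi_d=\varphi_d-\mu_d(y\cdot d)$. By (3) and (4), the new potential satisfies
$$\Phi'\le\Phi-2\sum_d\mu_d(y\cdot d)\varphi_d+\sum_d\mu_d^2\le\Phi-2\alpha^2+\alpha^2=\Phi-\alpha^2 .$$
Also $\Phi\le mn^2\alpha^2$ by (4), which gives the rate. Since $\mathcal D$ contains the unit vectors, (3) shows that initially $\Phi\le nQ^2$. This gives the number of rounds.

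Suppose Adjust returns $p$. Then $\sum_d|\varphi_d|\le\sqrt{m\Phi}<1$, so $y\cdot(x-t)<1$ for every elementary $y$. As $x\in P(p)$, Lemma 7 gives $t\in P(p)$.

Suppose instead that Step 3 fails. By (4), $y\cdot(x-t)=\sum_d(y\cdot d)\varphi_d\ge\alpha$. So $h(s)>y\cdot t$ for all $s\geq 0$. The slope of $g$ along the ray is the integer $y\cdot t-h(s)$, which is then always negative. Thus $g$ is unbounded below and has no minimiser. ∎

### 3.3 Running time

Each round adds at most one rule to the lottery and lengthens each entry of a rule by one bit. Suppose the probabilities have common denominator $\Lambda$, and let $\Delta=\det\sum_d dd^{\mathsf T}$. By Lemma 6, $\alpha$ has denominator $\Lambda\Delta$. Step 5 divides once more, by an integer of size at most $2nQ$. So the encoding length of the probabilities grows additively, by a polynomial amount per round.

A positive step length has the form $s=|c-d\cdot p|$ for a hyperplane $\{d\cdot p=c\}$ of the arrangement. So the encoding length of $p$ also grows additively.

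**Bid lists.** To compute $x(p,r)$, let each bid choose the bundle minimising $r\cdot x$ among its best bundles at $p$. For Step 3, evaluate $h$ by (2) at $0$ and wherever the ray meets a hyperplane. The number of arithmetic operations is polynomial in $n$, $|\mathcal B|$ and $\log Q$, where $\mathcal B$ is the combined list. It does not depend on the values in the bids.

To remove $\log Q$ we use the following theorem of Frank and Tardos (1987). Given $z\in\mathbb Q^k$ and a positive integer $N$, a strongly polynomial algorithm finds $\bar z\in\mathbb Z^k$ such that $\|\bar z\|_\infty\le2^{4k^3}N^{k(k+2)}$, and $z\cdot a$ and $\bar z\cdot a$ have the same sign for all $a\in\mathbb Z^k$ with $\|a\|_1<N$.

Translate the bundles of each bid so that one of them is $0$, and adjust $t$ to leave $g$ unchanged. Apply the theorem to the vector of bid weights and entries of $t$, with $k=|\mathcal B|+n$ and $N=k+1$.

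Every weight of $f$ is a sum of bid weights, so validity is preserved. By Lemma 7 and (2), $p$ clears the market if and only if $y\cdot(x(p,y\circ r^0)-t)\le0$ for all elementary $y$. Each such expression combines the bid weights and the entries of $t$ with coefficients in $\{0,\pm1\}$. So the set of market-clearing prices is preserved as well. The new $\log Q$ is polynomial in $k$, and price-finding is therefore strongly polynomial.

**Selecting a price.** Given $c$, let $K=\|c\|_1+1$, multiply all bid weights by $K$, and use supply $Kt+c$. The Lyapunov function becomes $Kg(p)+c\cdot p$. For elementary $y$, the slope $g'(p;y)$ is an integer and $|c\cdot y|<K$. By Lemma 7, $p$ minimises the new function if and only if, for every elementary $y$, either $g'(p;y)\ge1$, or $g'(p;y)=0$ and $c\cdot y\ge0$.

Any such $p$ minimises $g$, and hence minimises $c\cdot p$ among the minimisers of $g$. Conversely, a market-clearing price that minimises $c\cdot p$ satisfies this condition.

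**Demand queries.** Suppose a concave valuation $u$ has positive weight somewhere on $\{d\cdot p=c\}$. Then some bundles $x$ and $x+d$ are both demanded there, so $c=u(x+d)-u(x)$. Under the hypotheses of Theorem 4, we may therefore take all offsets $c$ to be integers in $[-M,M]$.

It follows that $p$ stays integral, and that $x(p,r)$ is the demand at the price $p+r$. Since $h$ is non-increasing, Step 3 is a binary search over the integers in $[0,M+\|p\|_1]$. The total time is polynomial in $n$, $J$, $\log M$ and $\log Q$.

## 4 Allocations to the separate bidders

Let $p$ be market-clearing. We build a second market whose prices determine how to divide $t$. For each bidder $j$, define $v^j\in\mathbb Z^n$ by
$$v^j_i=(n+1)^{(j-1)n+i-1}.$$
In the *local market*, bidder $j$ may buy only bundles that she demands at $p$, and values $x$ at $v^j\cdot x$. Her indirect utility is
$$\tilde f^j(q)=\max_{x\in P^j(p)}(v^j-q)\cdot x=(f^j)'(p;\,q-v^j).$$
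This function is convex, and is affine on the cells of the arrangement $\{d\cdot q=d\cdot v^j\}$, $d\in\mathcal D$. Her demand polytope $\tilde P^j(q)$ is a face of $P^j(p)$.

A valid list for $\tilde f^j$ is obtained by keeping, in each of her bids, only the best bundles at $p$, and giving each such $x$ the value $v^j\cdot x$. In the query model, we ask for her demand at $p+\varepsilon(q-v^j)$, with $\varepsilon$ small enough that $|\varepsilon(q-v^j)\cdot d|<1$ for all $d$.

Let $L_j(q)$ be the span of the vectors $d\in\mathcal D$ with $d\cdot q=d\cdot v^j$.

**Lemma 10.** *For every $q$, the sum of the spaces $L_j(q)$ is direct. If an integer vector lies in this sum, its components are integer vectors.*

*Proof.* Choose a basis $E_j$ of each $L_j(q)$ among the vectors that define it. Suppose these bases together are linearly dependent. By (U1), a minimal dependency has coefficients $\pm1$. Let $a^j$ be the part of it that comes from $E_j$.

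Then $\sum_ja^j=0$, some $a^j$ is non-zero, and all entries of the $a^j$ are at most $n$ in absolute value. Since $a^j\cdot q=a^j\cdot v^j$, we get
$$\sum_ja^j\cdot v^j=\sum_j a^j\cdot q=0 .$$
But the left side is an expansion in base $n+1$ whose digits lie in $[-n,n]$ and are not all zero. Its leading term outweighs the others, so it is non-zero.

Hence the bases are jointly independent. The second claim follows from (U2). ∎

**Algorithm 2** (Allocate).

1. Find a market-clearing price $q$ for supply $t$ in the local market, as in Section 3.
2. For each $j$, take the bundle $\hat x^j$ that she demands in the local market at $q$ under rule $r^0$.
3. Solve $t-\sum_j\hat x^j=\sum_jz^j$ with $z^j\in L_j(q)$, and return $t^j=\hat x^j+z^j$.

*Proof of Theorems 3 and 4.* Find $p$ as in Section 3. If no price clears the market, there is no equilibrium.

Otherwise $t=\sum_jx^j$ for some $x^j\in P^j(p)$. The Lyapunov function of the local market is then at least $\sum_jv^j\cdot x^j$ everywhere. So Step 1 of Allocate succeeds, and $t=\sum_j\bar x^j$ for some $\bar x^j\in\tilde P^j(q)$.

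The bundles of bidder $j$ on the cells around $q$ differ by combinations of the normals of her hyperplanes through $q$. Hence $\bar x^j-\hat x^j\in L_j(q)$. By Lemma 10, the system in Step 3 has the unique solution $z^j=\bar x^j-\hat x^j$, and this solution is integral. Thus $t^j=\bar x^j$ is an integer point of $P^j(p)$. By concavity, bidder $j$ demands it at $p$.

The offsets in the local market are integers with $O(Jn\log (n+1))$ bits, and $Q$ has not increased. The bounds of Section 3.3 therefore apply to both runs. ∎

## 5 Conclusions and further work

Every demand type that guarantees equilibrium has a complete product-mix language, and the resulting auction can be solved in strongly polynomial time. Neither the lattice of prices nor submodularity is needed for this. Unimodularity alone suffices.

Some limitations remain. Our polynomial bounds have large exponents, and we have not tested the algorithms. We do not claim that they are faster than existing methods on strong-substitutes auctions with small quantities. Strong polynomiality relies on the Frank–Tardos preprocessing, and a direct argument would be preferable. Finally, as with strong substitutes, a valuation may need exponentially many bids. Theorem 4 avoids this cost when bidders can answer demand queries.

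## Appendix A Proof of Theorem 2

We remove the directions of $\mathcal D$ one at a time. For each direction, we show that the weights on the hyperplanes normal to it can be cancelled by bids.

### A.1 Triangles

Fix $E\subseteq\mathcal D$ and $d\in E$. Suppose a plane through $d$ contains another vector $a\in E$. By (U1), its only further vectors from $\pm E$ can be $\pm(a-d)$ and $\pm(a+d)$. By (U2), these do not both occur. A plane with three vectors of $E$ is called a *triangle*.

A *partner* of $d$ is a vector $a\in\pm E$ with $a-d\in\pm E$. Each triangle through $d$ contains exactly two partners, of the form $a$ and $d-a$.

**Lemma 11.** *One can choose partners $a_1,\dots,a_k$, one from each triangle through $d$, so that:*

1. *the vectors $d,a_1,\dots,a_k$ are linearly independent;*
2. *for $i\ne j$, the only vectors of $\pm E$ in the span of $d,a_i,a_j$ are $\pm d$, $\pm a_i$, $\pm(a_i-d)$, $\pm a_j$, $\pm(a_j-d)$ and possibly $\pm(a_i-a_j)$.*

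*Proof.* Start with any choice. Suppose (1) fails, and let $I$ be minimal such that $d$ and the $a_i$ with $i\in I$ are dependent. Distinct triangles are distinct planes, so $|I|\ge3$. By (U1),
$$\sum_{i\in I}\epsilon_ia_i=\gamma d\qquad\text{with all }\epsilon_i=\pm1 .$$
Replace $a_i$ by $a_i-d$ for the indices in any $S\subseteq I$. Applying (U1) again gives $|\gamma-\sum_{i\in S}\epsilon_i|\le1$. As $S$ varies, the expression inside the absolute value takes $|I|+1\ge4$ distinct integer values, a contradiction.

For (2), take a vector of $\pm E$ in the span that lies in neither triangle. By (U1) it is $\pm(a_i+\beta a_j+\gamma d)$ with $\beta=\pm1$. Express it in the four bases consisting of $d$, one of $a_i$ and $a_i-d$, and one of $a_j$ and $a_j-d$. By (U1), the numbers $\gamma$, $\gamma+1$, $\gamma+\beta$ and $\gamma+1+\beta$ all lie in $[-1,1]$. So the vector is $\pm(a_i-a_j)$ or $\pm(a_i+a_j-d)$.

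Form a multigraph on $\{1,\dots,k\}$. Put an *even* edge $ij$ if $a_i-a_j\in\pm E$, and an *odd* edge $ij$ if $a_i+a_j-d\in\pm E$. Replacing $a_i$ by $d-a_i$ reverses the parity of every edge at $i$.

Suppose a cycle, possibly of length two, has an odd number of odd edges. Its edge vectors together with $d$ then have determinant $\pm2$ with respect to $d$ and the $a_i$ on the cycle. This contradicts (U2). So after making the edges of a spanning forest even by such replacements, all edges are even. ∎

Fix this choice. Call $I\subseteq\{1,\dots,k\}$ a *clique* if $a_i-a_j\in\pm E$ for all distinct $i,j\in I$. The empty set is a clique.

### A.2 The weights on one hyperplane

**Lemma 12.** *Let $F$ be piecewise affine and continuous, and let $\xi,\eta$ be two members of a system of linear coordinates. Suppose that no hyperplane of its arrangement that meets an open coordinate box $U$ has an equation involving both $\xi$ and $\eta$. Then, for points of $U$ that agree in the other coordinates,*
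$$F(\xi,\eta)+F(\xi',\eta')=F(\xi,\eta')+F(\xi',\eta).$$

*Proof.* Fix generic values of the other coordinates. The hyperplanes cut the resulting rectangle into an axis-parallel grid, and $F$ is affine on each piece. The identity holds on each piece, and hence on the whole rectangle by summation. Continuity gives the remaining cases. ∎

**Lemma 13.** *Let $F$ be $E$-piecewise affine, and let $H=\{p:d\cdot p=c\}$. On $H$, away from the other hyperplanes, the weight of $F$ is a finite integer combination of the functions*
$$\prod_{i\in I}\mathbf 1[a_i\cdot p>c_i],\qquad I\text{ a clique},\ c_i\in\mathbb R. \tag{5}$$
*Distinct functions of the form (5) are linearly independent.*

*Proof.* Write $\omega$ for the weight on $H$, and put $\delta=d\cdot p$ and $\xi_i=a_i\cdot p$. In any linear coordinates that include $\delta$, the weight is the jump of $\partial F/\partial\delta$ across $H$. It is constant on each cell that the other hyperplanes cut out of $H$.

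*Step 1: the weight depends only on the $\xi_i$.* Consider a wall between two such cells, cut out by a hyperplane with normal $a$. Suppose $d$ and $a$ do not span a triangle. Near a generic point of the wall, all hyperplanes then have normal $d$ or $a$. Apply Lemma 12 to the coordinates $\delta$ and $a\cdot p$. It shows that the jump of $\partial F/\partial\delta$ is the same on both sides of the wall.

Every other wall lies in a set $H\cap\{\xi_i=c_i\}$, with $c_i$ in some finite set $C_i$. So $\omega$ is constant on each box of the grid defined by these thresholds.

By Lemma 11(1), the $\xi_i$ vary independently on $H$. For each $i$, the constant $1$ and the functions $\mathbf 1[\xi_i>c_i]$ with $c_i\in C_i$ form a basis of the integer-valued step functions with thresholds in $C_i$. Their products therefore form a basis of the integer-valued functions on the grid. This proves the independence claim, and gives an expansion of $\omega$ in products (5) over arbitrary sets $I$.

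*Step 2: only cliques occur.* Let $i\neq j$ satisfy $a_i-a_j\notin\pm E$, and fix $c_i\in C_i$ and $c_j\in C_j$. Extend $\delta,\xi_1,\dots,\xi_k$ to a coordinate system. Near a generic point of $H\cap\{\xi_i=c_i,\ \xi_j=c_j\}$, every hyperplane has its normal in the span of $d,a_i,a_j$. By Lemma 11(2), none involves both $\xi_i$ and $\xi_j$.

Apply Lemma 12 to $\xi_i$ and $\xi_j$, and take the jump of the derivative in $\delta$. The alternating sum of $\omega$ over the four sides of $\xi_i=c_i$ and $\xi_j=c_j$ is then zero. This holds in every box of the grid for the remaining coordinates.

That alternating sum consists of the terms of the expansion that contain both $\mathbf 1[\xi_i>c_i]$ and $\mathbf 1[\xi_j>c_j]$, with these two factors deleted. By independence, all their coefficients vanish. ∎

### A.3 Completing the proof

*Proof of Theorem 2.* Order $\mathcal D$ as $d_1,\dots,d_m$ and put $E_\ell=\{d_\ell,\dots,d_m\}$. For each $\ell$, apply Lemma 11 with $E=E_\ell$ and $d=d_\ell$. For each clique $I$, include in $\mathcal X$ the set
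$$X_{\ell,I}=\{0,d_\ell\}\cup\{a_i:i\in I\}.$$
It is affinely independent, and its differences lie in $\pm E_\ell$.

Consider a bid $b$ on this set with $v(0)=0$, $v(d_\ell)=c$ and $v(a_i)=c_i$. The only two of its bundles that differ by a multiple of $d_\ell$ are $0$ and $d_\ell$. They tie on $H=\{d_\ell\cdot p=c\}$, and there they beat the other bundles exactly when $a_i\cdot p>c_i$ for all $i\in I$. So the weight of $f_b$ on $H$ is the function (5), and its weight on every parallel hyperplane is zero.

Now let $F$ be $E_\ell$-piecewise affine. By Lemma 13, we can subtract finitely many such bids, with integer weights, so that the weight vanishes on every hyperplane normal to $d_\ell$. These hyperplanes can then be deleted from the arrangement, and the remainder is $E_{\ell+1}$-piecewise affine. Starting from $F=f_u$ and $\ell=1$, we reach an affine function after $m$ steps.

For uniqueness, suppose a non-trivial combination of distinct bids of this form is affine. Let $\ell$ be the least index that occurs. Bids with larger indices have no weight on hyperplanes normal to $d_\ell$. On each such hyperplane, the bids with index $\ell$ contribute distinct functions (5), which are linearly independent. So their coefficients are all zero, a contradiction. ∎

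For strong substitutes, $E_\ell$ is the edge set of a graph on $\{0,\dots,n\}$. If $d_\ell=e^i-e^j$, we may choose the partners $e^h-e^j$, where $h$ ranges over the common neighbours of $i$ and $j$. This gives the family described after Theorem 2.

In Example 1 there are six triangles, namely $\{e^j,\ e^i+e^4,\ e^i+e^j+e^4\}$ for $i\ne j$. Each vector lies in two of them, and no clique has two elements. This gives the two kinds of bid described there.

## Appendix B Running the auction without checking validity

*Proof of Theorem 5.* The bundles $x(p,r)$, the function $h$ and the identities (2) make sense for any lists. In Step 3 of Adjust, we scan the breakpoints of $h$ in order. The analysis of Adjust then uses convexity only through Lemmas 7 and 8, and we replace each in turn.

*Replacing Lemma 8.* Whenever a rule is updated, follow the segment in the proof of Lemma 8 and compute each bidder's weight at each crossing. There are polynomially many crossings. If some weight is negative, return outcome 2. Otherwise the conclusion of the lemma holds for this update, so $\Phi$ falls at the rate given in Theorem 9. If Step 3 fails, the proof of that theorem gives outcome 3.

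*Replacing Lemma 7.* The vectors $x(p,r_i)-t$ are integral, with entries at most $Q$ in absolute value. Their convex hull is therefore described by inequalities of encoding length polynomial in $n$ and $\log Q$ (Schrijver, 1986, Theorem 10.2). So there is an $\eta>0$, with $\log(1/\eta)$ polynomial in $n$ and $\log Q$, such that this hull either contains $0$ or has distance at least $\eta$ from it.

Since $\|x-t\|_2\le\sqrt{nm\Phi}$, we run Adjust until $nm\Phi<\eta^2$. This takes polynomially many rounds, and then $t$ is a convex combination of the bundles $x(p,r_i)$.

*The allocation.* Run the same procedure on the local lists of Section 4, which represent $(f^j)'(p;q-v^j)$. A negative weight of local list $j$ at $q$ is a negative weight of the original list at $p+\varepsilon(q-v^j)$, for small $\varepsilon$. It gives outcome 2.

Suppose Step 3 fails in the local market, in direction $y$. Far along the ray, the local function $h$ equals $-f'(p;y)$, so $-f'(p;y)>y\cdot t$. Since $t$ is a convex combination of the bundles $x(p,r_i)$ from the first run, one of its rules satisfies
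$$y\cdot x(p,r_i)\le y\cdot t<y\cdot x(p,y\circ r_i).$$
This contradicts the conclusion of Lemma 8 with $s=0$. Following the corresponding segment reveals a negative weight, which gives outcome 2.

Otherwise the second run ends at a price $q$ where $t$ is a convex combination of the aggregate local bundles of its rules. Let $\bar x^j$ be the same combination of the bundles of list $j$. Each of these is demanded by the original list on a cell whose closure contains $p$.

We have $\bar x^j-\hat x^j\in L_j(q)$ whether or not the list is valid. By Lemma 10, Step 3 of Allocate returns the integer bundles $t^j=\bar x^j$. This is outcome 1. ∎
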